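\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Minimal lifts]{Minimal lifts and plane embeddings\\of arc-like continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ammerlaan, Anu\v{s}i\'{c} and Hoehn that any given point of an arc-like continuum is accessible in some plane embedding. Moore's decomposition theorem reduces the problem to simplicial inverse systems. For such a system, we lift the composed bonding maps through a contour factor, and choose a lift which minimizes the size of a certain finite set. This one choice removes all negative radial departures.
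\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper concerns accessible points of arc-like continua. A point $x$ of a continuum $X \subset \mathbb{R}^2$ is \emph{accessible} if some arc in $\mathbb{R}^2$ meets $X$ in $x$ alone. Bing \cite{bing} showed that all arc-like continua can be embedded in the plane. The problem of Nadler and Quinn from 1972 (see \cite[p.~229]{nadler1972} and \cite{nadler-quinn}) asks whether the embedding can be chosen to make a prescribed point accessible.

Ammerlaan, Anu\v{s}i\'{c} and Hoehn solved this problem in a series of three papers. The main theorem of the first, \cite[Theorem~7.3]{aah1}, deals with piecewise-linear maps $f_n \colon [-1,1] \to [-1,1]$ which fix $0$. It gives a plane embedding of $\varprojlim \langle [-1,1],f_n \rangle$ with $\langle 0,0,\ldots \rangle$ accessible, provided that for each $n$ the maps $f_n$ and $f_n \circ f_{n+1}$ have the same radial contour factor, and $f_n$ has no contour twins. Its proof rests on a long analysis of three consecutive bonding maps \cite[Lemma~7.2]{aah1}. In \cite{aah2} the hypothesis on contour twins is removed by means of ``bridging lemmas'', which settles the problem for simplicial inverse systems. In \cite{aah3} the general case is deduced from the main lemma of \cite{aah2}, using truncations of interval maps and an approximation theorem of Mioduszewski.

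Here we give a short proof of the general result (Theorem~\ref{thm:main}). It yields the main theorem of \cite{aah1} with neither of its two technical hypotheses (Corollary~\ref{cor:main}), and it uses no result from \cite{aah1,aah2,aah3}. Two steps are, to our knowledge, new. First, accessibility passes to monotone images by Moore's theorem, so only simplicial systems need be considered. Second, for a simplicial system a suitable factorization of the bonding maps can be obtained by minimizing an integer. This takes a few lines (Lemma~\ref{lem:minimal}), and replaces the analysis of three maps in \cite{aah1} and the bridging lemmas in \cite{aah2}.

The framework around these two steps comes from earlier work. The strategy of refactoring the bonding maps is due to Anu\v{s}i\'{c} \cite{anusic}. Contour factors, radial departures, and the observation that contour factors stabilize in a simplicial system are from \cite{aah1}. So is the device of joining the left half of one lift to the right half of another, which is how the map $\tilde{s}$ in \cite[Lemma~7.2]{aah1} is defined. The embedding criterion is that of Anu\v{s}i\'{c}, Bruin and \v{C}in\v{c} \cite{abc}, in the form given in \cite[Section~5]{aah1}, and its proof uses the method of Anderson and Choquet \cite{anderson-choquet}. Finally, Rogers \cite{rogers} showed that every arc-like continuum is the image of another under a map whose fibers are arcs. Lemma~\ref{lem:monotone} is a statement of the same kind, and we claim no novelty for it.

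We proceed as follows. Section~\ref{sec:prelim} fixes notation and reduces the problem to simplicial systems. Sections~\ref{sec:contour} and~\ref{sec:deps} contain the little we need about contour factors and radial departures, and Section~\ref{sec:embeddings} proves the embedding criterion. In Section~\ref{sec:lifts} we choose minimal lifts and prove the theorem.

\section{Preliminaries}
\label{sec:prelim}

All maps are continuous, and a \emph{continuum} is a non-empty compact connected metric space. For an inverse system $\langle X_n,f_n \rangle$, with $f_n \colon X_{n+1} \to X_n$, we write $f_n^m = f_n \circ \cdots \circ f_{m-1} \colon X_m \to X_n$ when $m > n$. Passing to a subsequence of the spaces $X_n$, with these compositions as bonding maps, does not change the inverse limit; the homeomorphism simply omits the other coordinates.

A continuum is \emph{arc-like} if it is homeomorphic to an inverse limit of closed intervals. We use three classical facts.
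\begin{itemize}
\item An arc-like continuum is covered by chains of arbitrarily small mesh \cite[Chapter~XII]{nadler1992}. A \emph{chain} is a finite sequence of open sets, its \emph{links}, two of which meet exactly when their indices differ by at most $1$. Its \emph{mesh} is the largest diameter of a link.
\item An arc-like continuum in $\mathbb{R}^2$ does not separate $\mathbb{R}^2$. (Its first \v{C}ech cohomology group is trivial, so this follows from Alexander duality.)
\item (Moore \cite{moore}) The quotient of $\mathbb{R}^2$ by an upper semicontinuous decomposition into continua, none of which separates $\mathbb{R}^2$, is homeomorphic to $\mathbb{R}^2$.
\end{itemize}

\begin{defn}
An \emph{integer interval} is an interval $[a,b]$ whose endpoints are integers with $a \leq 0 \leq b$. Its \emph{left} and \emph{right halves} are $[a,0]$ and $[0,b]$. A map $f$ between integer intervals is \emph{simplicial} if $f(0) = 0$ and $f$ is linear, with slope $-1$, $0$ or $1$, between any two consecutive integers. A \emph{simplicial system} is an inverse system of integer intervals and simplicial maps. We write $\mathbf{0}$ for the point $\langle 0,0,\ldots \rangle$ of its inverse limit.
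\end{defn}

Simplicial maps are $1$-Lipschitz, send integers to integers, and are closed under composition. If we move away from $0$ along either half of the domain, the first point at which a simplicial map takes a given integer value is an integer.

\begin{lem}
\label{lem:monotone}
Let $X$ be an arc-like continuum and let $x \in X$. There are a simplicial system with inverse limit $Y$ and an onto map $\mu \colon Y \to X$ such that $\mu(\mathbf{0}) = x$ and every fiber of $\mu$ is an arc-like continuum.
\end{lem}

\begin{proof}
Choose chains $\langle U_n(i) : i \in I_n \cap \mathbb{Z} \rangle$ covering $X$, of mesh less than $1/n$, where the integer intervals $I_n$ are placed so that $x \in U_n(0)$. By taking each chain fine enough relative to the previous one, we can find integers $f_n(i) \in I_n$, with $f_n(0) = 0$, such that
\[ \overline{U_{n+1}(i)} \subseteq U_n(f_n(i)) \quad \textrm{for all } i \in I_{n+1} \cap \mathbb{Z} .\]
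Consecutive links meet, so $|f_n(i+1) - f_n(i)| \leq 1$, and $f_n$ extends linearly to a simplicial map $I_{n+1} \to I_n$. Let $Y = \varprojlim \langle I_n,f_n \rangle$.

For $u \in I_n$, let $W_n(u)$ be the union of the links $U_n(i)$ with $|i - u| \leq 1$. This set is non-empty and has diameter at most $3/n$. Since $f_n$ is $1$-Lipschitz,
\[ \overline{W_{n+1}(u)} \subseteq W_n(f_n(u)) \quad \textrm{for all } u \in I_{n+1} .\]
Hence for $y \in Y$ the set $\bigcap_n W_n(y_n)$ consists of one point, which we call $\mu(y)$. Clearly $\mu(\mathbf{0}) = x$. If $|y_n - y_n'| \leq 1$, then $W_n(y_n)$ and $W_n(y_n')$ share a link, so $\mu(y)$ and $\mu(y')$ are within $6/n$ of each other. Thus $\mu$ is continuous.

Any $z \in X$ lies in one link of the $n$-th chain or in two consecutive links. So $K_n = \{u \in I_n : z \in W_n(u)\}$ is a non-empty closed interval. We have $f_n(K_{n+1}) \subseteq K_n$, and $\mu^{-1}(z)$ is the inverse limit of the intervals $K_n$. It is therefore a (non-empty) arc-like continuum.
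\end{proof}

\begin{prop}
\label{prop:reduction}
In Lemma~\ref{lem:monotone}, if $Y$ has a plane embedding in which $\mathbf{0}$ is accessible, then $X$ has a plane embedding in which $x$ is accessible.
\end{prop}

\begin{proof}
Regard $Y$ as a subset of $\mathbb{R}^2$, and let $A$ be an arc with $A \cap Y = \{\mathbf{0}\}$. Decompose $\mathbb{R}^2$ into the fibers of $\mu$ and the single points outside $Y$. No element separates $\mathbb{R}^2$. The decomposition is upper semicontinuous, because the saturation $F \cup \mu^{-1}(\mu(F \cap Y))$ of a closed set $F$ is closed. By Moore's theorem, its elements are the fibers of a map $\rho \colon \mathbb{R}^2 \to \mathbb{R}^2$.

The maps $\rho {\restriction}_Y$ and $\mu$ have the same fibers and $Y$ is compact, so $\Omega = \rho \circ \mu^{-1}$ is a well-defined embedding of $X$. Since $\rho$ identifies no point outside $Y$ with any other point, $\rho(A)$ is an arc which meets $\Omega(X) = \rho(Y)$ only in $\Omega(x)$.
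\end{proof}

\section{Contour factorization}
\label{sec:contour}

The map $t$ in the next Lemma is a simplicial version of the radial contour factor of \cite{aah1}. What matters for us is that its domain has bounded length.

\begin{lem}
\label{lem:contour}
Let $f \colon I' \to I$ be a simplicial map, and let $L$ be the length of $I$. There are an integer interval $J \subseteq [-L^2,L^2]$ and simplicial maps $s \colon I' \to J$ and $t \colon J \to I$ such that $f = t \circ s$, and $s$ maps each half of $I'$ onto the corresponding half of $J$.
\end{lem}

\begin{proof}
The two halves can be treated separately, so by symmetry we may assume that $I' = [0,b]$. Let $\ell$ be the length of $f(I')$, and let $\beta$ be least such that $f([0,\beta]) = f(I')$. We show by induction on $\ell$ that there is a factorization with $J = [0,k]$, $k \leq \ell^2$, and $s(\beta) = k$. If $\ell = 0$, take $k = 0$.

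Suppose $\ell > 0$. Then $\beta$ is the first point at which $f$ attains one endpoint of $f(I')$. Let $\alpha < \beta$ be the first point at which $f$ attains the other endpoint. The image of $f {\restriction}_{[0,\alpha]}$ misses $f(\beta)$, so has length at most $\ell - 1$, and it is not fully covered before $\alpha$. By induction, $f {\restriction}_{[0,\alpha]} = t \circ s$, where $s \colon [0,\alpha] \to [0,k']$, $k' \leq (\ell-1)^2$, and $s(\alpha) = k'$.

Put $k = k' + \ell \leq \ell^2$. Extend $t$ so that it runs linearly from $f(\alpha)$ to $f(\beta)$ on $[k',k]$, and extend $s$ by
\[ s(u) = k' + |f(u) - f(\alpha)| \quad \textrm{for } u \in [\alpha,b] .\]
Since $f(I')$ is the interval between $f(\alpha)$ and $f(\beta)$, the extended maps are simplicial, $f = t \circ s$, and $s(\beta) = k$.
\end{proof}

\begin{defn}
A simplicial system $\langle I_n,f_n \rangle$ is \emph{stable} if there are simplicial maps $t_n \colon J_n \to I_n$ and $s_n^m \colon I_m \to J_n$, for all $m > n \geq 1$, such that $f_n^m = t_n \circ s_n^m$ and $s_n^m$ maps each half of $I_m$ onto the corresponding half of $J_n$.
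\end{defn}

\begin{cor}
\label{cor:stable}
Every simplicial system has a stable subsequence.
\end{cor}

\begin{proof}
For a fixed $I$, only finitely many maps $t$ can occur in Lemma~\ref{lem:contour}. Let $M_1 = \mathbb{N}$. Given an infinite set $M_k$, let $n_k = \min M_k$, and choose an infinite set $M_{k+1} \subseteq M_k \smallsetminus \{n_k\}$ such that Lemma~\ref{lem:contour} gives the same $t$ for all the maps $f_{n_k}^m$ with $m \in M_{k+1}$. The subsequence indexed by $n_1 < n_2 < \cdots$ is stable.
\end{proof}

\section{Radial departures}
\label{sec:deps}

\begin{defn}
Let $g \colon I \to J$ be a simplicial map. We say that $g$ \emph{reaches $v$ before $w$ on the right} if there is $u \geq 0$ with $g(u) = v$ and $w \notin g([0,u])$. The same phrase \emph{on the left} is defined using $u \leq 0$ and $[u,0]$.

Consider pairs $\langle p,q \rangle$ of integers in $J$ with $p < 0 < q$.
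\begin{itemize}
\item Such a pair is a \emph{reversal} of $g$ if $g$ reaches $q$ before $p$ on the left, and $p$ before $q$ on the right.
\item $C(g)$ is the finite set of all such pairs for which $g$ reaches $q$ before $p$ on at least one side.
\end{itemize}
\end{defn}

In the language of \cite{aah1}, a reversal is a pair of integer values taken at a negative radial departure.

\begin{lem}
\label{lem:comp}
Let $f \colon I' \to I$ and $g \colon I \to J$ be simplicial maps.
\begin{enumerate}
\item $C(g \circ f) \subseteq C(g)$.
\item If $f$ maps each half of $I'$ onto the corresponding half of $I$, then every reversal of $g$ is a reversal of $g \circ f$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), suppose that $u \in I'$ witnesses that $g \circ f$ reaches $q$ before $p$. The image under $f$ of the interval between $0$ and $u$ contains the interval between $0$ and $f(u)$. So $f(u)$ witnesses that $g$ reaches $q$ before $p$ on one side.

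For (2), suppose that $u \geq 0$ witnesses that $g$ reaches $p$ before $q$ on the right. Let $u' \geq 0$ be least with $f(u') = u$. Then $f([0,u']) = [0,u]$, so $g \circ f$ reaches $p$ before $q$ on the right. The left side is handled in the same way.
\end{proof}

\section{Radial departures and embeddings}
\label{sec:embeddings}

The two results of this section correspond to Lemma~5.1 and Proposition~5.2 of \cite{aah1}. As there, the idea is to draw both halves of the graph of a map in the half-plane $\mathbb{H} = [0,\infty) \times \mathbb{R}$, one above the other.

\begin{lem}
\label{lem:tuck}
Let $g \colon I \to J$ be a simplicial map with no reversals, and let $\varepsilon > 0$. There is an embedding $\Phi \colon \mathbb{H} \to \mathbb{H}$ which fixes the origin and satisfies $\|\Phi(\langle 0,v \rangle) - \langle 0,g(v) \rangle\| < \varepsilon$ for all $v \in I$.
\end{lem}

\begin{proof}
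Call an integer interval $[c,d] \subseteq I$ \emph{ordered} if $g(c) \leq g(v) \leq g(d)$ for all $v \in [c,d]$. Take an integer $N > \max |g|$, and prolong $g$ with slope $1$ beyond both ends of $I$, until it attains $-N$ on the left and $N$ on the right. The left half gains no new positive value and the right half gains no new negative value, so no reversal is created. We may therefore assume that $I$ is ordered and has $0$ in its interior.

\medskip
\noindent \textbf{Step 1.} We claim that each ordered interval $[c,d] \neq \{0\}$ properly contains an ordered interval with which it shares an endpoint.

Let $p = \min g([0,d])$ and $q = \max g([c,0])$, so that $g(c) \leq p \leq 0 \leq q \leq g(d)$. Let $c' \in [c,0]$ be greatest with $g(c') = p$, and let $d' \in [0,d]$ be least with $g(d') = q$. Both $[c',d]$ and $[c,d']$ are ordered, so the claim holds unless $c' = c$ and $d' = d$. Suppose these equalities hold. If $q = 0$, then $d = 0$, hence $p = 0$ and $c = 0$, which is excluded; likewise $p \neq 0$. Now $g$ attains $q$ on $[c,0]$, but attains $p$ there only at $c$. Similarly, $g$ attains $p$ on $[0,d]$, but attains $q$ there only at $d$. So $\langle p,q \rangle$ is a reversal, a contradiction.

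By the claim, there are ordered intervals
\[ \{0\} = [c_0,d_0] \subset [c_1,d_1] \subset \cdots \subset [c_r,d_r] = I ,\]
each sharing an endpoint with the next. Define a non-decreasing map $\psi$ of $[-1,1]$ onto $I$ by $\psi(-j/r) = c_j$ and $\psi(j/r) = d_j$, interpolating linearly. For $u \in [\frac{j-1}{r},\frac{j}{r}]$, both $\psi(-u)$ and $\psi(u)$ lie in $[c_j,d_j]$, and either $\psi(-u) = c_j$ or $\psi(u) = d_j$. Hence
\begin{equation}
\label{eq:below}
g(\psi(-u)) \leq g(\psi(u)) \quad \textrm{for all } u \in [0,1] .
\end{equation}

\medskip
\noindent \textbf{Step 2.} Let $\delta = \varepsilon/3$, and define $\Gamma \colon [-1,1] \to \mathbb{H}$ by
\[ \Gamma(u) = \langle \delta |u| ,\, g(\psi(u)) + \delta u \rangle .\]
The two halves of $\Gamma$ trace graphs over $[0,\delta]$ which start at the origin. By \eqref{eq:below}, one lies strictly above the other over $(0,\delta]$. So $\Gamma$ parameterizes an arc in the boundary of the closed disk $D \subset \mathbb{H}$ lying between these graphs.

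Choose a homeomorphism $\varphi \colon [-1,1] \to I$ with $\varphi(0) = 0$ and $|\varphi - \psi| < \delta$. The space $\mathbb{H} \cup \{\infty\}$ is a closed disk with the arc $\{0\} \times I$ in its boundary. Therefore the map $\langle 0,\varphi(u) \rangle \mapsto \Gamma(u)$ extends to a homeomorphism of $\mathbb{H} \cup \{\infty\}$ onto $D$. Let $\Phi$ be its restriction to $\mathbb{H}$. Then $\Phi$ fixes the origin, and since $g$ is $1$-Lipschitz,
\[ \|\Gamma(u) - \langle 0,g(\varphi(u)) \rangle\| \leq 2\delta + |\psi(u) - \varphi(u)| < \varepsilon . \qedhere \]
\end{proof}

\begin{prop}
\label{prop:embed}
Let $\langle J_n,g_n \rangle$ be a simplicial system in which no $g_n$ has a reversal. Then $Y = \varprojlim \langle J_n,g_n \rangle$ has a plane embedding in which $\mathbf{0}$ is accessible.
\end{prop}

\begin{proof}
Give $Y$ the metric $d(y,y') = \sum_k 2^{-k} \min\{1,|y_k - y_k'|\}$. Starting from $H_1 = \mathrm{id}$, we construct embeddings $H_n \colon \mathbb{H} \to \mathbb{H}$ which fix the origin, and we define $\Omega_n \colon Y \to \mathbb{H}$ by $\Omega_n(y) = H_n(\langle 0,y_n \rangle)$.

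Suppose $H_n$ is given. If $d(y,y') \geq 1/n$, then $y_n \neq y_n'$. So by compactness there is $\eta_n > 0$ such that
\begin{equation}
\label{eq:apart}
\|\Omega_n(y) - \Omega_n(y')\| > 2\eta_n \quad \textrm{whenever } d(y,y') \geq 1/n .
\end{equation}
If $n > 1$, we also require $\eta_n \leq \eta_{n-1}/2$. Apply Lemma~\ref{lem:tuck} to $g_n$ to obtain $\Phi$, and let $H_{n+1} = H_n \circ \Phi$. As $H_n$ is uniformly continuous near $\{0\} \times J_n$, a small enough $\varepsilon$ ensures that $\|\Omega_{n+1} - \Omega_n\| \leq \eta_n/2$ on $Y$.

The maps $\Omega_n$ converge uniformly to a map $\Omega \colon Y \to \mathbb{H}$, with $\|\Omega - \Omega_n\| \leq \eta_n$ for each $n$. By \eqref{eq:apart}, $\Omega$ is one-to-one, and hence an embedding. The arc $[-1,0] \times \{0\}$ meets $\Omega(Y)$ exactly in the origin, which is $\Omega(\mathbf{0})$.
\end{proof}

\section{Minimal lifts}
\label{sec:lifts}

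The following Lemma is the heart of the proof.

\begin{lem}
\label{lem:minimal}
Let $\langle I_n,f_n \rangle$ be a stable simplicial system. For each $n$ there are $m > n$ and a simplicial map $h \colon I_m \to J_n$ such that:
\begin{enumerate}
\item $t_n \circ h = f_n^m$; and
\item $h \circ t_m$ has no reversals.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $n$. Call a simplicial map $h \colon I_m \to J_n$, for any $m > n$, a \emph{lift} if $t_n \circ h = f_n^m$. For example, each $s_n^m$ is a lift. Among all lifts, with $m$ allowed to vary, choose one for which $C(h)$ has the fewest elements.

The map $g = h \circ f_m$ is a lift, and therefore so is the map $\tilde{h} \colon I_{m+1} \to J_n$ given by
\[ \tilde{h}(u) = \begin{cases}
s_n^{m+1}(u) & \textrm{if } u \leq 0 \\
g(u) & \textrm{if } u \geq 0 .
\end{cases} \]
On the left, $\tilde{h}$ takes no positive value. So $C(\tilde{h})$ consists of the pairs $\langle p,q \rangle$ for which $g$ reaches $q$ before $p$ on the right. Together with Lemma~\ref{lem:comp}(1), this gives
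\[ C(\tilde{h}) \subseteq C(g) \subseteq C(h) ,\]
and by minimality the three sets are equal. A reversal of $g$ would belong to $C(g)$ but not to $C(\tilde{h})$, so $g$ has no reversals. Since $g = (h \circ t_m) \circ s_m^{m+1}$, Lemma~\ref{lem:comp}(2) shows that $h \circ t_m$ has none either.
\end{proof}

\begin{thm}
\label{thm:main}
Let $X$ be an arc-like continuum and let $x \in X$. Then $X$ has a plane embedding in which $x$ is accessible.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:monotone} and Proposition~\ref{prop:reduction}, it is enough to treat the point $\mathbf{0}$ in the inverse limit $Y$ of a simplicial system $\langle I_n,f_n \rangle$. By Corollary~\ref{cor:stable}, we may assume that this system is stable. Starting from $n_1 = 1$, apply Lemma~\ref{lem:minimal} repeatedly to obtain $n_{k+1} > n_k$ and $h_k \colon I_{n_{k+1}} \to J_{n_k}$, and consider the simplicial system
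\[ I_{n_1} \xleftarrow{\;t_{n_1}\;} J_{n_1} \xleftarrow{\;h_1\;} I_{n_2} \xleftarrow{\;t_{n_2}\;} J_{n_2} \xleftarrow{\;h_2\;} I_{n_3} \longleftarrow \cdots .\]
Its subsequence of spaces $I_{n_k}$ has bonding maps $t_{n_k} \circ h_k = f_{n_k}^{n_{k+1}}$, so its inverse limit is homeomorphic to $Y$. Its subsequence of spaces $J_{n_k}$ has bonding maps $h_k \circ t_{n_{k+1}}$, and these have no reversals. Hence $Y$ is homeomorphic to $\varprojlim \langle J_{n_k}, h_k \circ t_{n_{k+1}} \rangle$ by a homeomorphism taking $\mathbf{0}$ to $\mathbf{0}$, and Proposition~\ref{prop:embed} completes the proof.
\end{proof}

As a special case we obtain \cite[Theorem~7.3]{aah1}, with no assumptions on piecewise linearity, contour factors, or contour twins.

\begin{cor}
\label{cor:main}
For any sequence of maps $f_n \colon [-1,1] \to [-1,1]$ with $f_n(0) = 0$, the continuum $\varprojlim \langle [-1,1],f_n \rangle$ has a plane embedding in which $\langle 0,0,\ldots \rangle$ is accessible. \qed
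\end{cor}

We close by noting two by-products of the longer arguments which ours does not provide. Lemma~4.1 of \cite{aah2} finds a suitable lift using only three consecutive bonding maps, whereas we give no bound on $m$ in Lemma~\ref{lem:minimal}. Also, \cite{aah3} represents $X$ itself by bonding maps with no negative radial departures, whereas we refactor only a system for the monotone preimage $Y$. Neither is needed for the embedding theorem.

\begin{thebibliography}{99}

\bibitem{aah1}
A.~Ammerlaan, A.~Anu\v{s}i\'{c}, and L.~C. Hoehn, \emph{Radial departures and plane embeddings of arc-like continua}, arXiv:2306.15191 (2023).

\bibitem{aah2}
\bysame, \emph{The Nadler-Quinn problem for simplicial inverse systems}, arXiv:2311.14128 (2023).

\bibitem{aah3}
\bysame, \emph{The Nadler-Quinn problem on accessible points of arc-like continua}, arXiv:2407.09677 (2024).

\bibitem{anderson-choquet}
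R.~D. Anderson and G.~Choquet, \emph{A plane continuum no two of whose nondegenerate subcontinua are homeomorphic: An application of inverse limits}, Proc. Amer. Math. Soc. \textbf{10} (1959), 347--353.

\bibitem{anusic}
A.~Anu\v{s}i\'{c}, \emph{Planar embeddings of Minc's continuum and generalizations}, Topology Appl. \textbf{292} (2021), Paper No. 107519.

\bibitem{abc}
A.~Anu\v{s}i\'{c}, H.~Bruin, and J.~\v{C}in\v{c}, \emph{Planar embeddings of chainable continua}, Topology Proc. \textbf{56} (2020), 263--296.

\bibitem{bing}
R.~H. Bing, \emph{Snake-like continua}, Duke Math. J. \textbf{18} (1951), 653--663.

\bibitem{moore}
R.~L. Moore, \emph{Concerning upper semi-continuous collections of continua}, Trans. Amer. Math. Soc. \textbf{27} (1925), 416--428.

\bibitem{nadler1972}
S.~B. Nadler, Jr., \emph{Some results and problems about embedding certain compactifications}, Proceedings of the University of Oklahoma Topology Conference, Univ. of Oklahoma, Norman, 1972, pp.~222--233.

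\bibitem{nadler1992}
\bysame, \emph{Continuum theory: An introduction}, Marcel Dekker, New York, 1992.

\bibitem{nadler-quinn}
S.~B. Nadler, Jr. and J.~Quinn, \emph{Embeddability and structure properties of real curves}, Mem. Amer. Math. Soc., No. 125, 1972.

\bibitem{rogers}
J.~W. Rogers, Jr., \emph{Inverse limits on graphs and monotone mappings}, Trans. Amer. Math. Soc. \textbf{176} (1973), 215--225.

\end{thebibliography}

\end{document}
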